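\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\core}{C_0^{\infty}(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the ground state alternative for the $p$-Laplacian with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q(u)=\int_\Omega(|\nabla u|^p+V|u|^p)\dx$ be nonnegative on $\core$, where $\Omega\subseteq\R^d$ is a domain, $1<p<\infty$, and $V$ is locally bounded. Pinchover and Tintarev proved that $Q$ has either a weighted spectral gap or a ground state. They also proved that a ground state solves $Q'(v)=0$, that it exists exactly when the positive supersolution is unique, and that an inequality of Poincar\'e type then holds. We derive these statements from the existence of a positive solution, of which we give a short proof, and from one elementary estimate: if $v$ is a positive supersolution and $\int\psi v\dx=1$, then
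$$\Big\|u-v\int_\Omega\psi u\dx\Big\|_{L^p(\omega)}\le\eps\|u\|_{L^p(\omega)}+C_\eps\,Q(u)^{1/p}$$
on every smooth domain $\omega\Subset\Omega$ containing $\supp\psi$. The estimate follows from the strict convexity of $|\xi|^p$ and the usual Poincar\'e inequality, by the same argument for every $p$.
\end{abstract}

\section{Introduction}

The ground state alternative is the basis of criticality theory for the $p$-Laplacian with a potential. For Schr\"odinger operators it is found in \cite{M,PT2}. It was established for all $p\in(1,\infty)$ by Y.~Pinchover and K.~Tintarev \cite{PT}, and was later extended to wider classes of operators (see for example \cite{HPR,PP,PR}). The aim of this paper is to give a simpler proof of the main theorem of \cite{PT}, in its full generality.

Let $\Omega$ be a domain in $\R^d$, $d\ge2$, let $1<p<\infty$, and let $V\in L^\infty_\loc(\Omega)$. Our standing assumption is that
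\begin{equation}\label{Q}
Q(u):=\int_\Omega\left(|\nabla u|^p+V|u|^p\right)\dx\ge0\qquad\forall u\in\core.
\end{equation}
We write $\|f\|_\omega$ for the norm of $f$ in $L^p(\omega)$, and $\pair{\psi}{f}:=\int\psi f\dx$. The expression $|a|^{p-2}a$ is understood to be zero when $a=0$.

\begin{definition}
A \emph{solution} of the equation
\begin{equation}\label{eq}
\tfrac1pQ'(v):=-\nabla\cdot(|\nabla v|^{p-2}\nabla v)+V|v|^{p-2}v=0\quad\text{in }\Omega
\end{equation}
is a function $v\in W^{1,p}_\loc(\Omega)$ for which the integral
\begin{equation}\label{weak}
\int_\Omega\left(|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi+V|v|^{p-2}v\varphi\right)\dx
\end{equation}
vanishes for all $\varphi\in\core$. A \emph{positive supersolution} is a positive function $v\in C^1(\Omega)$ for which \eqref{weak} is nonnegative whenever $0\le\varphi\in\core$.
\end{definition}

\begin{definition}
The functional $Q$ has a \emph{weighted spectral gap} if, for some positive $W\in C(\Omega)$,
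\begin{equation}\label{gap}
Q(u)\ge\int_\Omega W|u|^p\dx\qquad\forall u\in\core.
\end{equation}
\end{definition}

\begin{definition}
Nonnegative functions $u_k\in\core$ form a \emph{null sequence} if $Q(u_k)\to0$ and $\|u_k\|_B=1$ for a fixed open set $B\Subset\Omega$. A \emph{ground state} of $Q$ is a positive function in $C^1(\Omega)$ to which some null sequence converges in $L^p_\loc(\Omega)$.
\end{definition}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.6]{PT}}]\label{main}
Under the above assumptions the following hold.
\begin{itemize}
\item[(a)] The functional $Q$ has a weighted spectral gap or a ground state, and not both.
\item[(b)] Every ground state is a solution of \eqref{eq}.
\item[(c)] A ground state exists if and only if \eqref{eq} has exactly one positive supersolution, up to a constant factor.
\item[(d)] Let $v$ be a ground state. There is a positive $W\in C(\Omega)$ with the following property: to each $\psi\in\core$ with $\pair\psi v\ne0$ corresponds a constant $C>0$ such that
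\begin{equation}\label{Poinc}
C^{-1}\int_\Omega W|u|^p\dx\le Q(u)+C\,|\pair\psi u|^p\qquad\forall u\in\core.
\end{equation}
\end{itemize}
\end{theorem}

The main difficulty is to show that a function of small energy is close to a multiple of a given positive supersolution $v$. Picone's identity \cite{AH} bounds $Q(u)$ from below by the integral of
\begin{equation}\label{L}
L(a,b):=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b,
\end{equation}
where $a=w\nabla v$, $b=v\nabla w$, and $w=u/v$. In \cite[Lemma 3.2]{PT}, local bounds for a null sequence are propagated by a connectedness argument. A weak limit is then extracted, and is identified through a lower semicontinuity result and the equality case in Picone's inequality.

The shortest proofs that we know of are those in \cite{HPR,PP,PR}. They rest on quantitative convexity inequalities such as
\begin{equation}\label{simplified}
L(a,b)\ge c\,|b|^2(|a|+|b|)^{p-2}
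\end{equation}
(see \cite{L,PTT}), and they apply the Poincar\'e inequality to $w$. For $p\ge2$, inequality \eqref{simplified} controls $\nabla w$ in $L^p_\loc$, while the case $p<2$ needs a separate argument. As in \cite{PT}, the convergence of null sequences is proved first, and \eqref{Poinc} is deduced from it by contradiction. In all these papers, the existence of positive solutions comes after a study of the principal eigenvalue, maximum principles and the Dirichlet problem in the spirit of \cite{GS}.

We keep from these works Picone's identity, the use of the Poincar\'e inequality for $w$, and the construction of solutions by exhaustion. The simplification comes from the observation that an error term $\eps|a|$ in the bound for $|b|$ does no harm, since it can be absorbed at the end. With this error allowed, the bound follows at once from strict convexity and homogeneity, so that neither \eqref{simplified} nor a distinction between $p<2$ and $p\ge2$ is needed. The outcome is the single estimate \eqref{key}, valid for every nonnegative $Q$ and for test functions of arbitrary sign. The choice $\eps=1/2$ gives the Poincar\'e type inequality, and $\eps\to0$ gives the convergence of null sequences. Neither step involves a subsequence, a weak limit, or an argument by contradiction. In addition, one constrained minimization replaces the theory of \cite{GS}.

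The paper is organized as follows. In Section~\ref{sec:pos} we construct a positive solution and prove the form of Picone's inequality that we need. Section~\ref{sec:main} contains the estimate \eqref{key} and the proof of Theorem~\ref{main}. Apart from textbook facts on Sobolev spaces, we quote only the Harnack inequality and the interior $C^{1,\alpha}$ estimate, both of which are also taken for granted in \cite{PT}. The Appendix, which is not used in the proof, extends \eqref{key} to operators with measurable coefficients.

\section{Positive solutions and a Picone estimate}\label{sec:pos}

Fix smooth bounded domains $\Omega_1\Subset\Omega_2\Subset\cdots$ whose union is $\Omega$, and a point $x_0\in\Omega_1$. We use the Harnack inequality \cite{Se,Tr} and the interior gradient estimate \cite{DiB,To} in the following combined form.

\begin{theorem}\label{reg}
Let $\omega'\Subset\omega$ be bounded domains, and let $v\ge0$ solve an equation of the form \eqref{eq} in $\omega$, with a potential bounded in absolute value by $M$. Then $v\in C^1(\omega)$ and
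$$\|v\|_{C^{1,\alpha}(\overline{\omega'})}\le C\inf_{\omega'}v,$$
where $\alpha\in(0,1)$ and $C$ depend only on $d,p,M,\omega'$ and $\omega$. In particular, either $v>0$ in $\omega$ or $v\equiv0$.
\end{theorem}

The next statement is the existence half of the Allegretto--Piepenbrink theorem \cite[Theorem 2.3]{PT}. As in \cite{PT}, we perturb the equation near the boundary of an exhausting domain. Here the perturbation is produced by a constraint, so no solvability theory for the Dirichlet problem is required.

\begin{lemma}\label{pos}
Equation \eqref{eq} has a positive solution in $C^1(\Omega)$.
\end{lemma}

\begin{proof}
For $N\ge1$ put $S_N:=\Omega_{N+1}\setminus\overline{\Omega_N}$, and let
$$\mu_N:=\inf\left\{Q(u)+\tfrac1N\|u\|_{\Omega_{N+1}}^p\;:\;u\in W_0^{1,p}(\Omega_{N+1}),\ \|u\|_{S_N}=1\right\}.$$
By density, $Q\ge0$ on $W_0^{1,p}(\Omega_{N+1})$. Hence a minimizing sequence is bounded in $L^p$, and then in $W_0^{1,p}(\Omega_{N+1})$, because $V$ is bounded on $\Omega_{N+1}$. By Rellich's theorem and the weak lower semicontinuity of $\int|\nabla u|^p\dx$, there is a minimizer $v_N$. Replacing it by $|v_N|$, we may assume that $v_N\ge0$. Its Euler--Lagrange equation is \eqref{eq} in $\Omega_{N+1}$, with the bounded potential $V+\frac1N-\mu_N\mathbf 1_{S_N}$. Thus $v_N>0$ by Theorem~\ref{reg}, and we multiply $v_N$ by a constant so that $v_N(x_0)=1$.

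In $\Omega_N$ the potential equals $V+\frac1N$. So for each $j$, Theorem~\ref{reg} bounds $\{v_N\}_{N>j}$ in $C^{1,\alpha_j}(\overline{\Omega_j})$ for some $\alpha_j>0$. A diagonal subsequence converges in $C^1_\loc(\Omega)$ to a solution $v\ge0$ of \eqref{eq} with $v(x_0)=1$, and $v>0$ by Theorem~\ref{reg}.
\end{proof}

\begin{lemma}\label{picone}
Let $v$ be a positive supersolution of \eqref{eq}. For every $\delta>0$ there is a constant $C_\delta$ such that for all open $\omega\subseteq\Omega$ and all $u\in\core$, the function $w:=u/v$ satisfies
\begin{equation}\label{grad}
\|v\nabla w\|_\omega\le\delta\,\|w\nabla v\|_\omega+C_\delta\,Q(u)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
The function $L$ in \eqref{L} is continuous and homogeneous of degree $p$ on $\R^d\times\R^d$. Since $|\cdot|^p$ is strictly convex, $L(a,b)\ge0$, with equality only for $b=0$. Consequently,
\begin{equation}\label{point}
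|b|^p\le\delta^p|a|^p+C_\delta^p\,L(a,b)\qquad\forall a,b\in\R^d.
\end{equation}
Indeed, this is clear if $|b|\le\delta|a|$. Otherwise we scale $(a,b)$ into the compact set $\{|a|\le1/\delta,\ |b|=1\}$, on which $L$ has a positive minimum.

Now take $a=w\nabla v$ and $b=v\nabla w$, so that $a+b=\nabla u$. The function $\varphi:=v|w|^p$ is nonnegative and belongs to $C_0^1(\Omega)$, so by mollification it is admissible in \eqref{weak}. We have $Vv^{p-1}\varphi=V|u|^p$, and Picone's identity reads
$$|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi=|a|^p+p|a|^{p-2}a\cdot b=|\nabla u|^p-L(a,b).$$
Therefore $\int_\Omega L(a,b)\dx\le Q(u)$. Integrating \eqref{point} over $\omega$ and taking $p$th roots gives \eqref{grad}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We need two lemmas. The first contains the main estimate.

\begin{lemma}\label{local}
Let $v$ be a positive supersolution of \eqref{eq}, and let $\psi\in\core$ satisfy $\pair\psi v=1$. Let $\omega\Subset\Omega$ be a smooth domain containing $\supp\psi$. Then for every $\eps>0$ there is a constant $C$ such that
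\begin{equation}\label{key}
\|u-\pair\psi u\,v\|_\omega\le\eps\|u\|_\omega+C\,Q(u)^{1/p}\qquad\forall u\in\core.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] There is $C_\omega\ge1$ such that $\|u\|_\omega^p\le C_\omega\big(Q(u)+|\pair\psi u|^p\big)$ on $\core$.
\item[(ii)] If $u_k\in\core$, $Q(u_k)\to0$ and $\pair\psi{u_k}\to c\in\R$, then $u_k\to cv$ in $L^p_\loc(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
The linear operator $Pf:=f-\pair\psi f\,v$ is bounded on $L^p(\omega)$, and $Pv=0$. Let $m$ be the mean value of $w=u/v$ over $\omega$. Since $v$ and $1/v$ are bounded on $\omega$, the Poincar\'e inequality gives
\begin{equation}\label{P}
\|Pu\|_\omega=\|P(v(w-m))\|_\omega\le K_1\|w-m\|_\omega\le K_2\|v\nabla w\|_\omega,
\end{equation}
with $K_1,K_2$ independent of $u$. Moreover, $\|w\nabla v\|_\omega\le K_3\|u\|_\omega$, where $K_3:=\sup_\omega|\nabla v|/v$. Now \eqref{key} follows from \eqref{grad}, with $\delta$ so small that $K_2K_3\delta\le\eps$.

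For (i), take $\eps=1/2$ in \eqref{key} to get $\frac12\|u\|_\omega\le|\pair\psi u|\,\|v\|_\omega+CQ(u)^{1/p}$.

In the situation of (ii), $M:=\sup_k\|u_k\|_\omega$ is finite by (i). Then \eqref{key} gives $\limsup_k\|u_k-cv\|_\omega\le\eps M$ for every $\eps>0$. This applies to $\omega=\Omega_N$ for all large $N$, and (ii) follows.
\end{proof}

\begin{remark}
With its arbitrarily small error term, \eqref{key} is akin to the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW}, which M.~Schmidt \cite{Sch} has used in the criticality theory of quadratic forms.
\end{remark}

The second lemma assembles the local inequalities by a summation, as in \cite[Lemma 3.1]{PT}.

\begin{lemma}\label{global}
Let $v$ be a positive supersolution of \eqref{eq}. There is a positive $W\in C(\Omega)$ such that for each $\psi\in\core$ with $\pair\psi v\ne0$ there is a constant $C\ge1$ with
\begin{equation}\label{glob}
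\int_\Omega W|u|^p\dx\le C\big(Q(u)+|\pair\psi u|^p\big)\qquad\forall u\in\core.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\psi_0\in C_0^\infty(\Omega_1)$ with $\pair{\psi_0}v=1$. Let $C_N\ge1$ be the constant of Lemma~\ref{local}(i) for $\psi_0$ and $\Omega_N$. The uniformly convergent series
$$W(x):=\sum_{N=1}^\infty2^{-N}C_N^{-1}\min\{1,\operatorname{dist}(x,\R^d\setminus\Omega_N)\}$$
defines a positive continuous function on $\Omega$, and
$$\int_\Omega W|u|^p\dx\le Q(u)+|\pair{\psi_0}u|^p.$$
Given $\psi$, choose $N$ with $\supp\psi\subset\Omega_N$. By H\"older's inequality, $|\pair{\psi_0}u|^p$ is at most a constant times $\|u\|_{\Omega_N}^p$. It remains to apply Lemma~\ref{local}(i) to $\psi/\pair\psi v$ and $\Omega_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi$ be the positive solution given by Lemma~\ref{pos}.

\medskip\noindent
(a) Fix $\psi\in C_0^\infty(\Omega_1)$ with $\pair\psi\phi=1$, and set
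$$\kappa:=\inf\{Q(u)\;:\;u\in\core,\ \pair\psi u=1\}.$$
If $\kappa>0$, then $|\pair\psi u|^p\le Q(u)/\kappa$ on $\core$ by homogeneity. So Lemma~\ref{global}, applied to $\phi$, yields a weighted spectral gap.

If $\kappa=0$, take $u_k\in\core$ with $\pair\psi{u_k}=1$ and $Q(u_k)\to0$. By Lemma~\ref{local}(ii), $u_k\to\phi$ in $L^p_\loc(\Omega)$, and hence also $|u_k|\to\phi$. To obtain smooth nonnegative functions, put $\tilde u_k:=(u_k^2+t_k^2)^{1/2}-t_k$ with $t_k>0$. This function has the same support as $u_k$, and
$$|\nabla\tilde u_k|\le|\nabla u_k|,\qquad\big|\tilde u_k-|u_k|\big|\le t_k.$$
We may therefore choose $t_k\le1/k$ so small that $Q(\tilde u_k)\le Q(u_k)+1/k$. Then $\tilde u_k/\|\tilde u_k\|_{\Omega_1}$ is a null sequence, and its limit $\phi/\|\phi\|_{\Omega_1}$ is a ground state.

A gap and a ground state cannot coexist, since \eqref{gap} would force $Q(u_k)\ge\min_{\overline B}W>0$ along a null sequence.

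\medskip\noindent
(b) and (c) Let $v$ be a ground state, and let $\{u_k\}$ be a null sequence converging to $v$. Given any positive supersolution $z$, choose $\psi\in\core$ with $\pair\psi z=1$. Since $\pair\psi{u_k}\to\pair\psi v$, Lemma~\ref{local}(ii) applied to $z$ shows that $v=\pair\psi v\,z$. Thus every positive supersolution is a positive multiple of $v$. Taking $z=\phi$, we see that $v$ solves \eqref{eq}.

Conversely, suppose that there is no ground state. By (a), inequality \eqref{gap} holds with some positive continuous $W$. Lemma~\ref{pos}, applied to the potential $V-W$, gives a positive $z\in C^1(\Omega)$ with $\frac1pQ'(z)=Wz^{p-1}>0$. Then $z$ is a positive supersolution of \eqref{eq} but not a solution, so it is not a multiple of $\phi$.

\medskip\noindent
(d) By (b), Lemma~\ref{global} applies to the ground state $v$. Since $C\ge1$, inequality \eqref{glob} implies \eqref{Poinc}.
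\end{proof}

\appendix
\section{Appendix: Supersolutions with unbounded gradient}

For $p<2$, the papers \cite{HPR,PP} impose extra regularity on the coefficients, so that solutions have locally bounded gradients. The introduction of \cite{PP} suggests that these extra assumptions might be dispensable. We show that Lemma~\ref{local} does not need them.

Let $A$ be a symmetric measurable matrix function on $\Omega$ which is locally bounded and locally uniformly positive definite. Write $|\xi|_A:=|A^{1/2}\xi|$. Let $V\in L^1_\loc(\Omega)$, and assume that for each open $\omega\Subset\Omega$,
\begin{equation}\label{form}
\int_\omega|V||\eta|^p\dx\le C(\omega)\|\eta\|^p_{W^{1,p}(\omega)}\qquad\forall\eta\in C_0^\infty(\omega).
\end{equation}
The Morrey potentials of \cite{PP} have this property, by \cite[Theorem 2.4]{PP}. Put $Q_A(u):=\int_\Omega(|\nabla u|_A^p+V|u|^p)\dx$.

\begin{proposition}
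Let $v\in W^{1,p}_\loc(\Omega)\cap C(\Omega)$ be positive, and suppose that $-\nabla\cdot(|\nabla v|_A^{p-2}A\nabla v)+Vv^{p-1}\ge0$ in the weak sense. Then $Q_A\ge0$ on $\core$, and the conclusions of Lemma~\ref{local} hold for $v$ with $Q_A$ in place of $Q$.
\end{proposition}

\begin{proof}
Nonnegative continuous $W^{1,p}$ functions of compact support are admissible test functions, since their mollifications converge uniformly and in $W^{1,p}$. The proof of Lemma~\ref{picone}, with $a=wA^{1/2}\nabla v$ and $b=vA^{1/2}\nabla w$, therefore shows that $Q_A\ge0$. Together with the local bounds on $A$ and $v$, it also gives, for every $\delta>0$,
\begin{equation}\label{gradA}
\|\nabla w\|_\omega\le\delta\|w\nabla v\|_\omega+C(\delta,\omega)\,Q_A(u)^{1/p}.
\end{equation}

In place of a bound on $\nabla v$ we use the classical logarithmic Caccioppoli estimate (cf.\ \cite{HKM}). Let $\omega\Subset\omega'\Subset\Omega$, $\eta\in C_0^\infty(\omega')$, and $g:=|\nabla v|_A/v$. Testing with $|\eta|^pv^{1-p}$, we obtain
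$$(p-1)\int_{\omega'}(g|\eta|)^p\dx\le p\int_{\omega'}(g|\eta|)^{p-1}|\nabla\eta|_A\dx+\int_{\omega'}|V||\eta|^p\dx.$$
By Young's inequality and \eqref{form}, $\|\eta\nabla v\|_{\omega'}\le C\|\eta\|_{W^{1,p}(\omega')}$. By Fatou's lemma this extends to all $\eta\in W_0^{1,p}(\omega')$. As $\omega$ is smooth, there is a bounded extension operator from $W^{1,p}(\omega)$ to $W_0^{1,p}(\omega')$. Hence
$$\|w\nabla v\|_\omega\le K\big(\|\nabla w\|_\omega+\|w\|_\omega\big),$$
with $K$ independent of $u$ and $\delta$. Inserting this in \eqref{gradA}, we find for $K\delta\le1/2$ that
$$\|\nabla w\|_\omega\le2K\delta\|w\|_\omega+2C(\delta,\omega)\,Q_A(u)^{1/p}.$$
Since $v$ and $1/v$ are bounded on $\omega$, inequality \eqref{P} remains valid, and \eqref{key} follows by taking $\delta$ small. Assertions (i) and (ii) follow from \eqref{key} as before.
\end{proof}

\end{document}
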